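# Drag-induced skin effect at finite density and arbitrary attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonreciprocal bosons can pull reciprocal fermions to the edge of a chain. This drag-induced skin effect has been observed numerically for a few particles and explained at strong coupling. We prove that it occurs in the many-body ground state and survives the thermodynamic limit. For $N$ hard-core bosons and $N$ fermions of equal mass, at any attraction and any nonreciprocity, the mean distance of a fermion from the edge is of order $N$. This holds uniformly in the chain length, and the Pauli principle allows no smaller order. We also find the exact fermionic skin exponent for every $N$. It equals the bosonic exponent above the threshold $|U_{bf}|=2|t_L-t_R|$ and is set by the pair size below it. Finally, we prove nearly complete drag in the dimerized chain with arbitrary hoppings, at strong coupling and small positive density.

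*Introduction.*— Asymmetric hopping pushes the eigenstates of an open chain toward one end, a phenomenon known as the non-Hermitian skin effect (NHSE) [1,2]. At finite density, exclusion competes with this accumulation [3]. For a single species, the ground-state profile has been obtained by bosonization [4], and the displacement of free particles has been bounded through emptiness formation probabilities [5].

With two species, nonreciprocity can be passed from one to the other. Liu, Ang, Lee and Qin [6] found that reciprocal fermions become skin-localized when bound to nonreciprocal bosons. Their evidence consists of numerics with at most three particles per species and a strong-coupling expansion for one pair. Related work treats the two-particle nonreciprocal Hubbard model [7] and interaction-mediated drift in Lindblad dynamics [8]. The closest finite-density study [9] uses bosonization, with profiles linear in the imaginary gauge field, together with exact diagonalization of short chains. These results leave a question open: *does the drag move a macroscopic number of fermions across a long chain, and how strong must the attraction be?*

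Here we show that any attraction suffices at low density, and we give bounds valid for all particle numbers. The main tool is a nonnegative operator that commutes with the Hermitian counterpart of the Hamiltonian. It is a version of Shastry's transfer matrix [10] with reflecting ends [11], and its configurations resemble U-turn ice and symplectic patterns [12]. Building many-particle states from interlacing sums was suggested by work on nonintersecting polymers [13]. The integrable structure is therefore known. The amplitude bounds and the three theorems below are, to our knowledge, new.

*Model and formalism.*— We take the Hamiltonian of Ref. [6] with hard-core bosons and attraction $K=-U_{bf}>0$, on an open chain of $L$ sites:

$$
H=-\sum_j t_j\big(e^{g_j}b_j^\dagger b_{j+1}+e^{-g_j}b_{j+1}^\dagger b_j\big)-t_f\sum_j\big(c_{j+1}^\dagger c_j+\mathrm{H.c.}\big)+U_{ff}\sum_j n^f_jn^f_{j+1}-K\sum_j n_j^bn_j^f .\tag{1}
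$$

All hoppings are positive, and $t_j,g_j$ have period two. The dimerized chain has $(t_j,g_j)=(t_0,0)$ on odd bonds and $(\sqrt{t_Lt_R},\tfrac12\ln(t_L/t_R))$ on even bonds. We choose $t_L>t_R$, the mirror image of Ref. [6], so that site labels measure distance from the skin edge.

There are $N$ particles of each species. A configuration $z=(x,y)$ lists boson positions $x_1<\dots<x_N$ and fermion positions $y_1<\dots<y_N$. Fermions never pass one another, so the off-diagonal elements of $H$ are nonpositive in this basis.

Let $H_0$ be $H$ with all $g_j=0$. It has a unique normalized ground state $\Phi>0$, with energy $E$. The two Hamiltonians are similar, and the right ground state of $H$ is

$$\Psi(z)=e^{-\sum_iG(x_i)}\,\Phi(z),\qquad G(x)=\sum_{j<x}g_j .$$

Brackets $\langle\cdot\rangle$ refer to the normalized $\Psi$. We use

$$X=\sum_ix_i,\qquad Y=\sum_iy_i,\qquad D=\sum_i|x_i-y_i|,\qquad X_0=\tfrac12N(N+1).$$

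Both $X$ and $Y$ are at least $X_0$, and $Y\le X+D$. For even $L$, the fermion imbalance is $\Delta n_f=N^{-1}\sum_{j\le L/2}\langle n_j^f-n^f_{L+1-j}\rangle$.

The *balanced chain* is the uniform model with $t_j=t_f=t$, $g_j=g>0$ and $U_{ff}=0$. Thus $t_{L,R}=te^{\pm g}$. We define the inverse pair size $\kappa$ by

$$K=4t\sinh\kappa ,$$

and put $m=\min(g,\kappa)$.

*Amplitudes of the many-body ground state.*— On the half-line, the balanced chain has an explicit normalizable $N$-pair eigenstate $e^{-gX}f$ with energy $-N\sqrt{K^2+16t^2}$. The function $f$ is a finite sum of positive terms (Secs. S1 and S3). It allows us to bound every amplitude on a finite chain.

Fix $0<\epsilon\le1$. We write $a\lesssim b$ when $a\le e^{CN^2}b$ with $C$ depending only on $\epsilon$. The constant $C$ may change from line to line.

**Proposition.** In the balanced chain, let $\Phi_*=(N/L)^{N^2+N/2}$. For all $\kappa\ge\epsilon$, all $1\le N\le L$ and all $z$,

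$$
(N/x_N)^{2N^2}e^{-\kappa D}\;\lesssim\;\Phi(z)/\Phi_*\;\lesssim\;e^{\epsilon X-(\kappa-\epsilon)D}.\tag{2}
$$

The proof occupies Secs. S1–S4. All dependence on $L$ sits in $\Phi_*$, which cancels on normalization.

Let $g,\kappa\ge4\epsilon$ and $Z=\sum_ze^{-2gX}\Phi^2$. The packed configuration $x_i=y_i=i$ gives $Z\gtrsim e^{-2gX_0}\Phi_*^2$. Summing independently over $x_i-i\ge0$ and $x_i-y_i$ gives $\sum_ze^{-2\epsilon(X-X_0+D)}\le C^N$. The upper bound in Eq. (2) then yields

$$
Z\lesssim e^{-2gX_0}\Phi_*^2,\qquad \big\langle e^{2(g-2\epsilon)(X-X_0)+2(\kappa-2\epsilon)D}\big\rangle\lesssim1 .\tag{3}
$$

*Drag at finite density.*—

**Theorem 1.** For every $m_0>0$ there is a constant $C$ such that the balanced chain satisfies

$$
0\le\langle Y\rangle-X_0\le \frac{CN^2}{\min(g,\kappa)}\tag{4}
$$

for all $g,\kappa\ge m_0$ and all $1\le N\le L$.

*Proof.* Take $\epsilon=\min(1,m_0/4)$. Jensen's inequality turns Eq. (3) into $g\langle X-X_0\rangle+\kappa\langle D\rangle\le CN^2$. Now use $Y\le X+D$. ∎

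The mean fermion depth $\langle Y\rangle/N$ is thus of order $N$ however long the chain is. Put $\rho=N/L$. Each fermion in the far half contributes at least $L/2-N$ to $Y-X_0$, so for $\rho<1/2$

$$
\Delta n_f\ge1-\frac{4C\rho}{m(1-2\rho)} .\tag{5}
$$

At $K=0$ or $g=0$, mirror symmetry gives $\Delta n_f=0$. Equation (5) shows that any positive $K$ and $g$ give an imbalance close to one in the thermodynamic limit, once the density is small enough.

Other fillings are covered when $m$ is large. Particle–hole conjugation of both species, followed by reflection, preserves $Y-X_0$ and changes $H$ only by a constant. Hence $N$ may be replaced by $\min(N,L-N)$ on the right of Eq. (4). The polarization $1-2(\langle Y\rangle-X_0)/[N(L-N)]$ is zero for a symmetric profile and one for complete packing. It is therefore at least $1-2C/m$ at every filling.

Conjugating only the fermions gives the same results for repulsive $U_{bf}$ and $L-N$ fermions. In that case it is the fermion holes that collect at the skin edge.

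*Skin exponents and the unbinding threshold.*—

**Theorem 2.** In the balanced chain, fix any $N$ and any $g,\kappa>0$. As $d\to\infty$, uniformly in $L\ge d$,

$$
-\frac{\ln\langle n^b_d\rangle}{2d}\to g,\qquad -\frac{\ln\langle n^f_d\rangle}{2d}\to\min(g,\kappa).\tag{6}
$$

*Proof.* A boson at $d$ forces $X-X_0\ge d-N$, and a fermion at $d$ forces $X-X_0+D\ge d-N$. Markov's inequality and Eq. (3) give

$$\langle n_d^b\rangle\lesssim e^{-2(g-2\epsilon)(d-N)},\qquad \langle n_d^f\rangle\lesssim e^{-2(m-2\epsilon)(d-N)}.$$

For the lower bounds, start from the packed configuration and use Eqs. (2) and (3). Moving its last pair to $d$ gives a configuration of probability $\gtrsim(N/d)^{4N^2}e^{-2g(d-N)}$. Moving only its last fermion gives one of probability $\gtrsim e^{-2\kappa(d-N)}$. Let $d\to\infty$ and then $\epsilon\to0$. ∎

The crossover reported in Ref. [6] thus has a sharp counterpart in the density tails of the balanced chain. The exponent has a kink at $\kappa=g$, that is, at

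$$|U_{bf}|=2(t_L-t_R),$$

independently of $N$. Above this value, the fermions inherit the bosonic exponent exactly. Below it, a distant fermion typically has no partner, and its density decays at the rate set by the pair size.

*Dimerized chain with arbitrary hoppings.*— Finite-density drag does not require equal masses or integrability.

**Theorem 3.** In Eq. (1), set $t_f=1$ and fix $t_1,t_2>0$, $U_{ff}\ge0$ and $g_1,g_2$ with $g_1+g_2>0$. There is a constant $C$ such that, for all $K\ge3$ and $N/L\to\rho\in(0,1)$,

$$
\liminf_{L\to\infty}\Delta n_f\ge1-C\big[K^{-1/2}+\rho^{1/3}\ln(K/\rho)\big].\tag{7}
$$

The proof, in Sec. S5, uses the full Hamiltonian. The thermodynamic limit is taken at fixed $K$.

*Conclusion and discussion.*— The drag-induced NHSE extends from a few particles to a finite density of them. In the balanced chain it occurs at every attraction, with a skin depth of optimal order and an exactly known exponent. In the dimerized chain it persists at strong coupling for arbitrary hoppings.

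These results concern right ground states with hard-core bosons and equal particle numbers. They do not cover excited bands, dynamics, or the attractive intraspecies interactions used in the few-body numerics of Ref. [6]. The constants are not optimized, and intermediate fillings at small $g$ or $\kappa$ remain open.

---

## Supplemental Material

Sections S1–S4 concern the balanced chain with $L\ge2$. There $H_0=-tA-Kn_d$, where $A$ sums all single hops and $n_d$ counts sites holding a pair. We put $e_p=-4t\cosh\kappa$ and $\ell=L/N$. Let $q_x(j)$ count the $x_i\le j$, and let $h_j=q_x(j)-q_y(j)$, so that $D=\sum_j|h_j|$.

We use Barta's inequality: if $F>0$, then $E\ge\min_z(H_0F)(z)/F(z)$. It follows by pairing $H_0F$ with the positive ground state.

### S1. A nonnegative commuting operator

For one species, a *row* joins upper occupations $n_j$ to lower occupations $n_j'$ through a sequence $u_0,\dots,u_L\in\{0,1\}$ with

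$$u_j-u_{j-1}=n_j'-n_j .$$

A site with $n_j\ne n_j'$ is a *step*. A row for both species, with $s$ steps in total, has weight

$$Q(z,z')=2^{s/2}\exp\Big(-\kappa\sum_{j=0}^L|u_j^b-u_j^f|\Big).$$

We regard $Q$ as a matrix labelled by $u_0=(u_0^b,u_0^f)$, with entry zero when no row exists. For each species, with a bar denoting the other one, define

$$\nu_j=n_j+n_j'-1,\qquad\sigma_j=2u_j-1,\qquad\gamma_j=\sigma_je^{-\kappa\sigma_j\bar\sigma_j}=\sigma_j\cosh\kappa-\bar\sigma_j\sinh\kappa .$$

If $z$ has $\delta$ more particles than $z'$ in total, we claim that

$$
(H_0Q-QH_0)(z,z')=Q(z,z')\Big[-2t\delta\sinh\kappa+t\sum_{b,f}(\gamma_0\nu_1-\gamma_L\nu_L)\Big].\tag{S1}
$$

An upper or lower hop across the bond $(j,j+1)$ changes only $u_j$, by $\pm1$. If $Q(z,z')=0$, a hop can produce a row only when a single $u_j$ equals $2$ or $-1$. One upper hop and one lower hop then do so. Both leave sites $j$ and $j+1$ without steps, so their contributions cancel.

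Now let $Q\neq0$ and $u_j=1$. Site $j$ has $(n,n')\in\{00,01,11\}$, and site $j+1$ has $(n,n')\in\{00,10,11\}$. We can lower $u_j$ by the upper hop $j+1\to j$ or by the lower hop $j\to j+1$. Checking these cases, the two hops multiply $2^{s/2}$ by

$$\tfrac12(1-\nu_j)(1+\nu_{j+1})\quad\text{and}\quad\tfrac12(1+\nu_j)(1-\nu_{j+1}),$$

respectively, where zero marks a forbidden hop. The difference is $\nu_{j+1}-\nu_j$. For $u_j=0$ the two factors are exchanged. Either hop multiplies the exponential by $e^{-\kappa\sigma_j\bar\sigma_j}$. Hence

$$(AQ-QA)/Q=\sum_{b,f}\sum_{j=1}^{L-1}\gamma_j(\nu_{j+1}-\nu_j).$$

Sum by parts, using

$$\nu_j(\sigma_j-\sigma_{j-1})=0,\qquad \bar\sigma_j-\bar\sigma_{j-1}=-2(\bar n_j-\bar n_j'),\qquad\sum_{b,f}\sum_j\nu_j(\bar n_j-\bar n_j')=2(n_d-n_d')-\delta .$$

The result is $\sum_{b,f}(\gamma_L\nu_L-\gamma_0\nu_1)-4(n_d-n_d')\sinh\kappa+2\delta\sinh\kappa$. Since $K=4t\sinh\kappa$, the $n_d$ terms cancel against the interaction. This proves Eq. (S1).

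**Reflecting ends.** Consider the double row $\sum_{u_0}Q_{u_0}Q_{1-u_0}$, with upper, middle and lower occupations $n,n',n''$. The two rows have opposite $\gamma_0$. For each species, their left-edge terms therefore add to $t\gamma_0(n_1-n_1'')$, with $\gamma_0$ taken in the first row.

If $n_1\ne n_1''$, flip that species' $n_1'$ and both of its values of $u_0$. This gives another allowed double row, with the same number of steps and the same $u_j$ for $j\ge1$. Column $0$ has weight $e^{-\kappa(1-\sigma_0\bar\sigma_0)}$, whose product with $\gamma_0$ is $\sigma_0e^{-\kappa}$. This is odd under the flip, so the left-edge terms cancel.

Let $T$ be the block of the double row with $N$ particles of each species above and below. Its two values of $u_L$ add to one for each species, so the right-edge terms cancel in the same way. Thus $[H_0,T]=0$, and

$$T\Phi=\Lambda\Phi .$$

Let $B$ be the block with one more particle of each species above than below. Here $u_L=0$ in both rows, so no particle lies beyond the last upper one, and $B$ is defined on the half-line. Take $L$ beyond all particles. Then $\gamma_L\nu_L=e^{-\kappa}$ in all four right-edge terms, and $\delta$ totals $2$. Since $-4t\sinh\kappa-4te^{-\kappa}=e_p$,

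$$H_0B=B(H_0+e_p)\quad\text{on the half-line}.\tag{S2}$$

The operator $B$ maps positive functions to positive functions, because deleting the first particle of each species is always allowed. Applying it to the vacuum gives $f=B^N1>0$, with $H_0f=Ne_pf$.

### S2. Energy cost of separating the species

On $p$ particles of a single species, the constant function obeys $H_01\ge-2tp$. By Eq. (S2), $F=B^n1$ obeys $H_0F\ge(ne_p-2tp)F$. Restricting to an interval only removes negative terms. Barta's inequality therefore shows that $n$ pairs and $p$ excess particles have energy at least $ne_p-2tp$ on any interval. In particular, $\lambda=E-Ne_p\ge0$.

For an upper bound on $\lambda$, put one pair in each of $N$ cells of $R=\lfloor\ell\rfloor$ sites. Use the trial function $\varphi\, w(x)w(y)$, where $\varphi=e^{-\kappa|x-y|}$ and $w(x)=\sin[\pi x/(R+1)]$ inside the cell and zero outside.

The function $\varphi$ solves the two-body equation on $\mathbb Z$ at energy $e_p$. The unnormalized excess energy is therefore the sum over hops of $t\varphi\varphi'$ times the squared change of $w(x)w(y)$. This is at most $4tR\coth(\kappa/2)\,\pi^2/(R+1)^2$. The squared norm is at least $\sum_x w^4\ge(R+1)^2/(4R)$. Hence

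$$0\le\lambda\le CtN/\ell^2 .\tag{S3}$$

Next remove the hopping across bond $j$. The two pieces hold $N-|h_j|$ pairs and $2|h_j|$ excess particles in total. Their energy is at least

$$Ne_p+4t(\cosh\kappa-1)|h_j|\ge Ne_p+2t\kappa^2|h_j| .$$

Sum this operator inequality over the $L-1$ bonds, and use $\|A\|\le4N$ and Eq. (S3). With $C_1$ depending only on $\epsilon$,

$$(L-1)(H_0-E)\ge2t(\kappa^2D-C_1N^2).\tag{S4}$$

Choose $C_2$ so that $C_2\kappa\ge2C_1+\kappa+2$ for all $\kappa\ge\epsilon$. Set $D_1=C_2N^2/\kappa$ and $\Omega=\{z:D>D_1\}$, and let $H_\Omega$ be the restriction of $H_0$ to $\Omega$. Taking the expectation of Eq. (S4) in $\Phi$, and separately restricting it to $\Omega$, gives

$$\sum_{z\notin\Omega}\Phi(z)^2\ge\tfrac12,\qquad H_\Omega-E\ge\frac{2t(\kappa+2)N^2}{L}.\tag{S5}$$

### S3. Counting stacks of rows

Encode a stack of $2N$ rows of one species by heights $\eta_k(j)$, with $0\le k\le2N$ and $0\le j\le L$. Here $\eta_0=q_x$, and $\eta_k-\eta_{k-1}$ is the sequence $u$ of row $k$. Heights rise by $0$ or $1$ when either index increases by one, and this property is preserved by minima and maxima. The particles on level $k$ are the sites where $\eta_k(j)$ rises. We need two kinds of stack:

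- A *strip* from $x$ to $x'$ has $\eta_{2r}(0)=r$, $\eta_{2r}(L)=N+r$ and $\eta_{2N}=N+q_{x'}$. There are $\mathcal N(x,x')$ of them.
- A *triangle* on $x$ has $\eta_{2r}(0)=r$ and $\eta_k(L)=N$. There are $W(x)\ge1$ of them.

Write $\bar W(x)$ for $W$ at the mirror image of $x$. For $z'=(x',y')$,

$$T^N(z,z')=\sum_{\text{pairs of strips}}2^{s/2}e^{-\kappa M},\qquad f(z)=\sum_{\text{pairs of triangles}}2^{s/2}e^{-\kappa M},$$

where $M=\sum_{k,j}|u^b-u^f|$ is the total mismatch. Each level holds at most $N+1$ particles, so $1\le2^{s/2}\lesssim1$.

**(a) Size of $W$.** With $\|\cdot\|$ the Euclidean norm over $x$,

$$W(x)\lesssim e^{\epsilon X},\qquad\|W\|\lesssim1/\Phi_* .$$

Level $k$ of a triangle, for $1\le k\le2N-1$, is a set of at most $n_k=N-\lfloor k/2\rfloor$ sites. Their labels sum to $\sum_j[N-\eta_k(j)]\le X$. With $\theta=\epsilon/(2N)$, the number of such sets is at most

$$e^{\theta X}\sum_{n\le N}\theta^{-n}/n!\le e^{\theta X}(2e/\epsilon)^N .$$

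Multiplying over levels gives the first bound. The number is also at most $(eL/n_k)^{n_k}\le e^N\ell^{n_k}$, and $\sum_kn_k=N^2$. There are at most $(e\ell)^N$ choices of $x$, which gives the second bound.

**(b) Factorization.**

$$\big(N/(ex_N)\big)^{2N^2}\,\bar W(x')\le\mathcal N(x,x')\le W(x)\bar W(x').$$

A strip is determined by $\min(\eta,N)$ and $\zeta=\max(\eta,N)$. The first is a triangle on $x$. The rotation $\zeta_k(j)\mapsto2N-\zeta_{2N-k}(L-j)$ turns the second into a triangle on the mirror image of $x'$. This proves the upper bound.

Conversely, take any of the $\bar W(x')$ rotated triangles $\zeta$. Then

$$\eta_k(j)=\min\{\zeta_k(j),\;q_x(j)+k,\;j+\lceil k/2\rceil\}$$

is a strip from $x$ to $x'$, and it equals $\zeta$ for $j\ge x_N$. To recover $\zeta$, it suffices to specify at most $N$ sites of $[1,x_N]$ on each intermediate level. The map therefore has at most $(ex_N/N)^{2N^2}$ preimages per strip.

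**(c) Upper bounds on the weights.**

$$\sum_{y'}T^N(z,z')\lesssim\mathcal N(x,x'),\qquad f(z)\lesssim W(x)e^{-(\kappa-\epsilon)D}.$$

Fix the boson stack and sum over the fermion rows one at a time. Given its upper occupations, a fermion sequence $u^f$ can decrease only at occupied sites. Cut the row at those sites and at the boson steps. This produces at most $3N+3$ intervals, on each of which $u^b$ is constant and $u^f$ is monotone.

On each interval, $u^f$ is determined by the number of its mismatches. The sum of $e^{-\epsilon\,(\text{mismatch})}$ over the row is thus at most $(1-e^{-\epsilon})^{-3N-3}$. Multiplying over the $2N$ rows gives $\sum e^{-\epsilon M}\lesssim1$, and the first bound follows.

Two triangles have the same last level $\eta_{2N}\equiv N$, so $M\ge\sum_j|h_j|=D$. This gives the second bound.

**(d) Lower bounds on the weights.**

$$T^N(z,z')\ge e^{-\kappa D(z)-\kappa D(z')}\mathcal N(x,x'),\qquad f(z)\ge e^{-\kappa D}W(x).$$

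Given a strip or triangle $\eta$ starting at $x$, set

$$\hat\eta_k=\operatorname{median}(q_y,\;\eta_k,\;q_y+k).$$

This is a stack of the same kind. It starts at $y$ and has the same last level as $\eta$. In each column, $\eta_k-\hat\eta_k$ moves monotonically from $h_j$ to zero, so the mismatch is exactly $D(z)$. This proves the second bound.

For the first bound, begin with the rotated version of this construction. It changes the last level from $x'$ to $y'$ with mismatch $D(z')$. Then change the first level as above, and use the triangle inequality for $M$.

**(e) The eigenvalue.** We have $\Lambda\ge(\ell/6)^{2N+1}$.

Take $2N+1$ consecutive blocks of $\beta=\lfloor L/(2N+1)\rfloor$ sites. Let the upper and lower levels have one pair in each even block, and let the middle level have one pair in each odd block. All these double rows are allowed and have weight at least one. Evaluate $T\Phi=\Lambda\Phi$ at the upper configuration of this type that minimizes $\Phi$. This gives $\Lambda\ge\beta^{2N+1}$. Also $\Lambda\ge1$, since $T(z,z)\ge1$. Finally, $\max(1,\beta)\ge\ell/6$.

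### S4. Proof of the Proposition

Start from $\Phi=\Lambda^{-N}T^N\Phi$. The function $x'\mapsto\max_{y'}\Phi(x',y')$ has norm at most one. Bounds (c) and (b), with the Cauchy–Schwarz inequality, give the first relation below. Bounds (a) and (e) give the second:

$$\Phi(z)\lesssim\Lambda^{-N}\|W\|\,W(x)\lesssim\Phi_*W(x).\tag{S6}$$

By mirror symmetry, this also holds with $\bar W(x)$.

**Lower bound.** Let $\Sigma=\sum_{z'\notin\Omega}\bar W(x')\Phi(z')$. Insert the mirrored Eq. (S6) for one factor of $\Phi$ in Eq. (S5). This gives $\tfrac12\lesssim\Lambda^{-N}\|W\|\Sigma$, so $\Lambda^{-N}\Sigma\gtrsim\Phi_*$ by (a). Bounds (d) and (b) now give

$$\Phi(z)\ge e^{-\kappa D(z)-\kappa D_1}\big(N/(ex_N)\big)^{2N^2}\Lambda^{-N}\Sigma .$$

Since $\kappa D_1=C_2N^2$, this is the lower bound in Eq. (2).

**Upper bound.** It remains to supply the decay in $D$. By Eq. (S6) and (d),

$$\Gamma=\max_{z\notin\Omega}\frac{\Phi(z)}{f(z)}\lesssim\Phi_* .$$

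Consider

$$v(\tau)=\Gamma e^{\lambda\tau}f+e^{-\tau(H_\Omega-E)}\mathbf 1_\Omega\Phi-\Phi ,$$

where the middle term is zero outside $\Omega$. We have $v\ge0$ at $\tau=0$, and $v\ge0$ outside $\Omega$ for all $\tau\ge0$. On the finite chain $H_0f\ge Ne_pf$, so $(\partial_\tau+H_0-E)v\ge0$ inside $\Omega$. The off-diagonal elements of $H_0$ are nonpositive, and therefore $v$ stays nonnegative.

Take $\tau=L^2/(tN)$. Equation (S3) gives $\lambda\tau\le CN^2$. By Eq. (S5), the middle term is at most $e^{-2(\kappa+2)NL}$. This is below $\Phi_*e^{-\kappa D}$, because $D\le NL$ and $\Phi_*\ge e^{-3NL/2}$. Hence

$$\Phi\lesssim\Phi_*\big(f+e^{-\kappa D}\big),$$

and bounds (c) and (a) complete the proof. ∎

### S5. Proof of Theorem 3

Constants now depend only on the fixed parameters of Theorem 3. By enlarging $C$, we may assume that $K$ is large and $\rho$ is small. Put $a_j=t_j+1$ and $J=(a_1^2+a_2^2)/K$. A *single* is a site holding exactly one particle, and $S$ is the number of singles.

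**Pairing.** The attraction equals $-KN+KS/2$. A fully paired configuration gives $E\le-KN+U_{ff}N$. Since $E=\langle H\rangle$ and the hopping expectation is $O(N)$, we get $\langle S\rangle\le CN/K$. The same holds in $\Phi$. Because $|h_j|\le S/2$,

$$\langle D\rangle\le CNL/K .\tag{S7}$$

It remains to show that the bosons accumulate.

**Energy from below.** Call a bond *active* if it joins a single boson to a single fermion. Apply Barta's inequality to

$$F=\tilde K^{-S/2}\prod_{j\ \mathrm{active}}\omega_j ,$$

with $\tilde K\ge1$ chosen below. Here $\omega_j=a_j$ if neither adjacent bond is active, and $\omega_j=\Theta=2\max(a_1,a_2)$ otherwise. The hops contribute to $-H_0F/F$ as follows.

- Breaking a pair across bond $j$, with no single on either flanking site, contributes $a_j^2/\tilde K$. The total is at most $N(a_1^2+a_2^2)/\tilde K$.
- Recombination across an isolated active bond contributes $\tilde K$. Across any other active bond it contributes at most $a_j\tilde K/\Theta^2\le\tilde K/2$. A run of active bonds has more singles than bonds, so the total is at most $\tilde KS/2$.
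- Every remaining hop moves a single or occurs next to one. The total is at most $C_3S$, with $C_3$ independent of $\tilde K$.

Choose $\tilde K=K-2C_3$, so that the terms in $S$ cancel. As $U_{ff}\ge0$,

$$E\ge-N(K+J+C/K^2).\tag{S8}$$

**Trial pairs.** Let $R$ be an even integer of order $\rho^{-2/3}$. In a cell of $R$ sites, take amplitude $1$ on $(j,j)$ and $a_j/K$ on $(j,j+1)$ and $(j+1,j)$. Relative to $-K$, the unnormalized energy is $-2\sum_{\text{bonds}}a_j^2/K$, and the squared norm is $R[1+O(K^{-2})]$. The normalized energy is thus $-K-J+O(1/(KR)+K^{-3})$.

By Eq. (S8), a product $\chi$ of $N$ such pairs in nonadjacent cells obeys

$$\langle\chi|H_0-E|\chi\rangle\le\mathcal E=CN\big[1/(KR)+K^{-2}\big].\tag{S9}$$

**Slow transport.** We show that shifting any subset of the cells by two sites changes $\sum_z\chi^2\ln\Phi$ by at most $C\sqrt{KN\mathcal E}$, provided the regions swept by the cells remain nonadjacent. The method is in the spirit of Ref. [14].

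For any normalized $\chi\ge0$, put $v=\ln(\Phi/\chi)$ on its support. Let $t_e$ be the amplitude of a hop $e$, and let primes denote its other endpoint. The eigenvalue equation and $(\alpha-\alpha')^2\ge\alpha\alpha'\ln^2(\alpha/\alpha')$ give

$$\langle\chi|H_0-E|\chi\rangle=\sum_et_e\Phi\Phi'\Big(\frac\chi\Phi-\frac{\chi'}{\Phi'}\Big)^2\ge\sum_{e\subset\operatorname{supp}\chi}t_e\chi\chi'(v-v')^2 .\tag{S10}$$

Let $\mu_i$ and $\mu_i^+$ be the probability distributions of cell $i$ before and after the shift. Interpolate with $\chi_\theta^2=\prod_i[(1-\theta)\mu_i+\theta\mu_i^+]$. The energy of a cell is convex in its distribution, so Eq. (S9) holds for all $\theta\in[0,1]$.

The entropies at $\theta=0$ and $\theta=1$ agree. The required change therefore equals

$$\int_0^1d\theta\,\sum_i\mathbb E_i\sum_{z_i}(\mu_i^+-\mu_i)\,v ,$$

where $\mathbb E_i$ averages over the other cells.

The two distributions differ only near the cell ends, so $\|\mu_i^+-\mu_i\|_1\le C/R$. Their joint support is a connected graph with $O(R)$ edges. On each edge, the product of the two cell amplitudes is at least $\theta(1-\theta)/(CKR)$. Cauchy–Schwarz gives

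$$\Big|\sum_{z_i}(\mu_i^+-\mu_i)v\Big|\le\frac CR\sum_e|v-v'|\le C\sqrt{\frac{K\mathcal E_i}{\theta(1-\theta)}} .$$

Here $\mathcal E_i$ is the last sum in Eq. (S10) for cell $i$ alone, with the other cells held fixed. Equations (S9) and (S10) give $\sum_i\mathbb E_i\mathcal E_i\le\mathcal E$. Applying Cauchy–Schwarz again and integrating over $\theta$, each shift costs at most

$$C\sqrt{KN\mathcal E}\le CN\big(R^{-1/2}+K^{-1/2}\big).\tag{S11}$$

**Short rearrangements.** If $z$ and $z'$ differ by a total displacement at most $\xi NL$, with $\xi\le1$, then

$$|\ln\Phi(z)-\ln\Phi(z')|\le CNL\,\xi\ln(K/\xi).\tag{S12}$$

To prove this, let $\mathcal A\ge0$ be the hopping matrix of $H_0$ with its sign reversed. The eigenvalue equation gives $\mathcal A\Phi\le CKN\Phi$, and hence $\mathcal A^p\Phi\le(CKN)^p\Phi$. A round of $p$ hops that can be made in any order contributes $p!$ terms to $\mathcal A^p$. It therefore changes $\ln\Phi$ by at most $p\ln(CKN/p)$.

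Connect both $z$ and $z'$ to their componentwise maximum. In each leg, let the $i$th particle of each species make its hops in consecutive rounds, starting from round $N-i+1$. The site ahead of a moving particle is then free of its species at the start of the round, so any order is allowed. There are at most $4L$ rounds in total. Concavity of $p\ln(1/p)$ gives Eq. (S12).

**Completing the proof.** There are at most $4^L$ configurations. The pairing bound in $\Phi$ therefore provides a $z$ with $D(z)\le CNL/K$ and $\ln\Phi(z)\ge-CL$.

Divide the chain into blocks of $R'=R+4$ sites. Place cell $i$ at the start of block number $i+\max(0,\lfloor x_i/R'\rfloor-N)$. These blocks are distinct and lie within the chain. Every configuration in the support of the resulting product state is within displacement $C(K^{-1}+\rho R)NL$ of $z$, so Eq. (S12) bounds its amplitude from below.

Now shift toward the edge, two sites at a time, all cells that have not yet reached block $i$. The remaining distances are nondecreasing in $i$, so the cells stay separated. At most $L/2$ shifts are needed.

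Put $\Xi=K^{-1/2}+\rho^{1/3}\ln(K/\rho)$. Equations (S11) and (S12) show that some configuration in the final support has

$$X\le N^2R'\le C\,\Xi NL,\qquad\ln\Phi\ge-C\,\Xi NL-CL .$$

Let $\bar g=(g_1+g_2)/2$, so that $G(x)=\bar gx+O(1)$. The normalization $Z=\sum_z\Psi^2$ then satisfies $-\ln Z\le C\,\Xi NL+CL$. As in the free-particle argument of Ref. [5], Jensen's inequality gives

$$2\Big\langle\sum_iG(x_i)\Big\rangle\le\ln\big\langle e^{2\sum_iG(x_i)}\big\rangle=-\ln Z .$$

Together with Eq. (S7), this yields $\langle Y\rangle\le C\,\Xi NL+CL$. Finally, $1-\Delta n_f\le4\langle Y\rangle/(NL)$, which proves Eq. (7). ∎
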